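\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\Large\bf GRS and Non-GRS MDS Euclidean Self-dual Codes\\ of Consecutive Even Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}: Let $\eps>0$ and let $q\equiv1\pmod 8$ be a sufficiently large prime power. We prove that MDS Euclidean self-dual codes over $\F_q$ exist for every even length $n\le(\frac34-\eps)q$. Such codes that are not generalized Reed--Solomon codes exist for every even length $8\le n\le(\frac38-\eps)q$. For prime $q$, the longest known run of consecutive even lengths ended at about $\frac12\sqrt q$. The proof has two main ingredients. Subgroups of $\F_q^*$ and of elliptic curves give large binary linear spaces of evaluation sets. Moreover, in a linear range, congruences modulo a fixed power of $2$ are the only obstruction to the existence of a word of given weight in a binary code of large dual distance.

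\section{Introduction}

An $[n,k,d]_q$ linear code is maximum distance separable (MDS) if $d=n-k+1$. A code $C$ is Euclidean self-orthogonal if $C\subseteq C^\perp$ for the standard inner product, and Euclidean self-dual if $C=C^\perp$. An MDS self-dual code has parameters $[n,\frac n2,\frac n2+1]$, so the basic problem is to decide which even lengths $n\le q+1$ occur. Grassl and Gulliver \cite{GG} settled the case of even $q$.

For odd $q$, most constructions follow Jin and Xing \cite{JX} and use generalized Reed--Solomon (GRS) codes. When $q$ is a square, Fang, Liu and Luo \cite{FLL} reached a quarter of the possible lengths with unions of cosets, and later papers raised this proportion \cite{HFF,WLZ,MFF}. These constructions depend on the subfield $\F_{\sqrt q}$. The conclusion of \cite{FLL} singles out nonsquare $q$ as the case in which little is known.

Over prime fields the known results are of two kinds. There are special lengths, mostly tied to divisors of $q\pm1$ (see \cite{Yan,ZF} and the table in \cite{FLL}). There are also results on all short lengths, the strongest being that of Sikora \cite{Sik}. It rests on Weil's bound and stops near $\frac12\sqrt q$. Li and Zhou \cite{LZ} showed that there are exponentially many evaluation sets of linear size, but without prescribing the size. Table 1 gives a comparison.

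\begin{center}
Table 1: MDS Euclidean self-dual codes of even length $n$\\[3pt]
\begin{tabular}{|c|c|c|}\hline
$q$ & lengths & Reference\\ \hline
square & about $25\%$ of all lengths & \cite{FLL}\\ \hline
square & reported proportions above $34\%$, $57\%$, $85\%$ & \cite{HFF,WLZ,MFF}\\ \hline
$q\equiv1\pmod4$ & all $n$ with $4^nn^2\le q$ & \cite{JX}\\ \hline
$q\equiv1\pmod4$ & all large $n=o(q^{1/4})$ & \cite{LZ}\\ \hline
odd & all $n\le(\frac12-o(1))\sqrt q$ with $(-1)^{n/2}$ a square & \cite{Sik}\\ \hline
$q\equiv1\pmod8$ & all $n\le(\frac34-o(1))q$ & Theorem \ref{main}\\ \hline
$q\equiv1\pmod8$ & all $8\le n\le(\frac38-o(1))q$, non-GRS & Theorem \ref{nongrs}\\ \hline
\end{tabular}
\end{center}

In this paper we obtain three quarters of the possible lengths, with no gaps, over every large field with $q\equiv1\pmod8$. These fields include a quarter of all prime fields. They also include all odd squares, for which our proportion is below the one reported in \cite{MFF} but our lengths are consecutive.

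We also treat codes that are not GRS. Self-dual MDS codes of this kind have been built from twisted Reed--Solomon codes \cite{HYNL} and, in characteristic $2$, from elliptic curves \cite{Chen}. To our knowledge, no linear range of consecutive even lengths was known for them in odd characteristic.

Section 2 collects the tools. Section 3 proves a theorem on the weights of arbitrary binary codes of large dual distance. Section 4 constructs binary codes whose words describe evaluation sets of self-dual GRS codes. The results on self-dual and self-orthogonal codes are in Sections 5 and 6, and Section 7 concludes.

\section{Preliminaries}

Let $q$ be odd and let $\eta$ be the quadratic character of $\F_q$. Define $\ell:\F_q^*\to\F_2$ by $\eta(a)=(-1)^{\ell(a)}$. If $q\equiv1\pmod8$, then $\ell(-1)=\ell(2)=0$. For $S\subseteq\F_q$ put
$$f_S(x)=\prod_{b\in S}(x-b),\qquad L_S(a)=\prod_{b\in S\setminus\{a\}}(a-b)\quad(a\in S).$$
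We call $S$ \emph{homogeneous} if $\eta(L_S(a))$ is the same for all $a\in S$. Given $v_a\in\F_q^*$ for $a\in S$, the code
$$\mathbf{GRS}_k(S,v)=\{(v_af(a))_{a\in S}: f\in\F_q[x],\ \deg f<k\}$$
is an $[|S|,k]$ MDS code. A code is \emph{non-GRS} if it is not monomially equivalent to a GRS or extended GRS code.

\begin{lemma}[\cite{FLL}, Lemma 2.2]\label{crit}
Let $|S|=n$ and $1\le k\le n/2$. Suppose that $\lambda\in\F_q[x]$ has degree at most $n-2k$ and that $v_a^2=\lambda(a)/L_S(a)\ne0$ for all $a\in S$. Then $\mathbf{GRS}_k(S,v)$ is self-orthogonal.
\end{lemma}

Taking $\lambda$ constant gives the criterion of \cite{JX}: a homogeneous set of even size $n$ yields a self-dual GRS code of length $n$.

\begin{lemma}[\cite{Edm}]\label{edm}
Suppose that every subfamily $J$ of a finite family of vectors has rank at least $|J|/k$. Then the family can be partitioned into $k$ linearly independent subfamilies.
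\end{lemma}

\begin{lemma}[\cite{Ruck}]\label{ruck}
Let $|t|\le2\sqrt q$ and $\gcd(t,q)=1$. Suppose that $q+1-t=n_1n_2$ with $n_1\mid n_2$ and $n_1\mid q-1$. Then some elliptic curve $E/\F_q$ has $E(\F_q)\cong\mathbb Z/n_1\times\mathbb Z/n_2$.
\end{lemma}

\begin{lemma}\label{weil}
Let $X$ be the multiplicative group or an elliptic curve over $\F_q$, and let $H$ be a subgroup of $X(\F_q)$. Let $\phi\in\F_q(X)$ have a simple zero on $X$, and at most $z$ distinct zeros and poles on $X(\overline{\F}_q)$. Then
$$\Big|\sum_{Q\in H}\eta(\phi(Q))\Big|\le z\sqrt q,$$
where zeros and poles are omitted from the sum.
\end{lemma}

This is Weil's bound for abelian character sums \cite[Appendix V]{Weil}, averaged over the characters of $X(\F_q)/H$.

The last lemma handles short lengths. The expansion in its proof appears in \cite{LZ,Sik}, and exchanging the two subsets is Sikora's idea. We replace Weil's bound by a sign consideration.

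\begin{lemma}\label{short}
Let $q\equiv1\pmod4$ and $V\subseteq\F_q$. Then $V$ has a homogeneous subset of every even size $n$ with $2\le n\le|V|/100$.
\end{lemma}

\begin{proof}
Put $N=|V|$. For an $n$-set $S$, the sum of $\prod_{a\in R}\eta(L_S(a))$ over the subsets $R\subseteq S$ of even size is $2^{n-1}$ if $S$ is homogeneous and $0$ otherwise. As $\eta(-1)=1$, this product equals $\prod_{b\in S\setminus R}\eta(f_R(b))$. It therefore suffices to show that $\sum_{r\text{ even}}T_{r,n-r}>0$, where
$$T_{r,h}=\sum_{\substack{R,R'\subseteq V\text{ disjoint}\\|R|=r,\ |R'|=h}}\ \prod_{a\in R,\,b\in R'}\eta(a-b)=T_{h,r}.$$

Fix $R$. The sum over $R'$ is the $h$-th elementary symmetric function of the $N-r$ signs $\eta(f_R(b))$. It equals $p_h(X)/h!$, where $X$ is the sum of the signs and
$$p_0=1,\qquad p_1=X,\qquad p_{j+1}=Xp_j-j(N-r-j+1)p_{j-1}.$$
So $p_h$ is the characteristic polynomial of a real symmetric tridiagonal matrix with zero diagonal and entries at most $\sqrt{nN}$. For even $h$ this gives $p_h=\prod_{i=1}^{h/2}(X^2-x_i^2)$ with $0\le x_i\le2\sqrt{nN}$. Hence $p_h(X)\ge-(4nN)^{h/2}$ for every real $X$.

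We use this with $h\ge n/2$, exchanging $r$ and $h$ if necessary. It gives
$$T_{r,n-r}\ge-\frac{N^n}{n!}\binom nr\Big(\frac{4n}{N}\Big)^{n/4}.$$
Since $T_{0,n}=\binom Nn\ge0.99^nN^n/n!$ and $2\cdot0.04^{1/4}<0.9$, the total is positive.
\end{proof}

\section{Weights of Binary Codes}

In this section we prove the following result. It needs no symmetry of the code, and the rate may be an arbitrarily small constant. Binomial approximations to weight distributions \cite{KL,Baz} require a high rate or an average over cosets.

\begin{theorem}\label{weights}
For every $0<\eps<\frac12$ there are a power of two $m$ and an integer $N_0$ with the following property. Let $C$ be a binary linear code of length $N\ge N_0$, dimension $\kappa$ and dual distance at least $(\log N)^2$. Let $w$ be an integer with
$$|w-N/2|\le\kappa/2-\eps N.$$
If $C$ has a word of weight congruent to $w$ modulo $m$, then $C$ has a word of weight exactly $w$.
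\end{theorem}

The first step is to put a large subspace into a normal form. The counting is in the style of the fingerprint method of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{normal}
For every $0<\eps<\frac12$ there are $\delta>0$ and an integer $k\ge2$ such that the following holds for large $N$. Let $\eps N\le|B|\le N$, and let $v_1,\dots,v_N$ be linear forms on $\F_2^B$. Then there are a subspace $U\subseteq\F_2^B$, a set $Z\subseteq B$ with $|Z|\ge\delta N$, and a partition $\{1,\dots,N\}=X\cup J_1\cup\dots\cup J_k$ such that:

(a) for $i\in X$, the restriction of $v_i$ to $U$ is zero or is $u\mapsto u_z$ for some $z\in Z$;

(b) for each $j$, the space $U_j=\{u\in U:v_i(u)=0\text{ for all }i\in J_j\}$ projects onto $\F_2^Z$.
\end{lemma}

\begin{proof}
Put $\beta=\eps/100$, $\delta=\beta\eps/4$ and $t=\lceil\beta\eps N/8\rceil$. Choose $k$ with $2H(1/k)<\beta\eps/8$, where $H$ is the binary entropy function. Order $B$, and regard the $v_i$ as the rows of a matrix with columns indexed by $B$.

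A \emph{pivot} is a pair $(F,P)$ of a set of rows and a set of columns that span a nonsingular square submatrix of size at most $N/k$. Given a pivot, let $v_i^{F,P}$ be the unique vector in $v_i+\langle v_f:f\in F\rangle$ that vanishes on $P$.

A \emph{record} is a pivot together with indices $i_1\le\dots\le i_t$. It marks $2t$ distinct columns: at step $s$, we mark the first two unmarked columns in the support of $v_{i_s}^{F,P}$. Records for which this is impossible are discarded. The number of records is at most
$$2^{2H(1/k)N}\binom{N+t}{t}\le2^{2H(1/k)N}\Big(\frac{16e}{\beta\eps}\Big)^t.$$
Form $Y\subseteq B$ by including each column independently with probability $\beta$. The probability that $Y$ contains all the marks of some record is at most $2^{2H(1/k)N}(16e/100)^t=o(1)$. So we may fix $Y$ for which this does not happen and $|Y|\ge\beta\eps N/2$.

For a set $J$ of rows, let $r(J)$ be their rank after restriction to $B\setminus Y$. Choose $X$ to maximize $|X|-kr(X)$. Then $r(X)\le N/k$, and
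$$|J|\le k\big(r(X\cup J)-r(X)\big)$$
for every $J$ disjoint from $X$. By Lemma \ref{edm}, the rows outside $X$ split into sets $J_1,\dots,J_k$ with $r(X\cup J_j)=r(X)+|J_j|$.

Choose a pivot with $F\subseteq X$, $P\subseteq B\setminus Y$ and $|F|=r(X)$. For $i\in X$, the vector $v_i^{F,P}$ is supported in $Y$. Go through the indices $i\in X$ in increasing order. As long as $v_i^{F,P}$ has at least two unmarked columns in its support, mark the first two. By the choice of $Y$, this takes fewer than $t$ steps in all.

Let $Z$ be the set of unmarked columns of $Y$. Then $|Z|\ge\beta\eps N/2-2(t-1)\ge\delta N$. Let $U$ consist of the vectors $u$ that vanish on the marked columns and satisfy $v_f(u)=0$ for all $f\in F$. Then (a) holds. The rows $F\cup J_j$ are independent on $B\setminus Y$, so any values on $Y$ extend to a vector annihilated by all of them. This gives (b).
\end{proof}

The second step is a local limit estimate. It uses the uniformity norms of Gowers \cite{Gow}, which were applied to Hamming weights modulo an integer in \cite{VW}.

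\begin{lemma}\label{local}
Fix $k\ge2$ and $c,\Lambda>0$, and let $M$ be sufficiently large. Let $U$ be a finite $\F_2$-space and $\rho:U\to\F_2^M$ a linear map. Let $U_1,\dots,U_k$ be subspaces of $U$, each mapped onto $\F_2^M$ by $\rho$. Put
$$g(u)=b\cdot\wt(\rho u+\sigma)+g_1(u)+\dots+g_k(u),$$
where $b\in\{1,2\}$, $\sigma\in\F_2^M$, and $g_j:U\to\mathbb Z$ is constant on the cosets of $U_j$. Let $w\in\mathbb Z$, and suppose that at least a fraction $c$ of all $u$ satisfy $g(u)\equiv w\pmod{2^k}$ and $|g(u)-w|\le\Lambda\sqrt M$. Then $g$ takes the value $w$.
\end{lemma}

\begin{proof}
For $\phi:\F_2^M\to\mathbb C$, define $\|\phi\|$ by
$$\|\phi\|^{2^k}=\E_{x,h_1,\dots,h_k}\prod_{\nu\in\{0,1\}^k}\mathcal C^{|\nu|}\phi(x+\nu_1h_1+\dots+\nu_kh_k),$$
where $\mathcal C$ is complex conjugation. If $|\psi_j|\le1$ and $\psi_j$ is constant on the cosets of $U_j$, then
\begin{equation}\label{gvn}
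\big|\E_u\,\phi(\rho u+\sigma)\psi_1(u)\cdots\psi_k(u)\big|\le\|\phi\|.
\end{equation}
To see this, replace $u$ by $u+u_1+\dots+u_k$ with $u_j\in U_j$ uniform. The factor $\psi_j$ does not depend on $u_j$, so $k$ applications of the Cauchy--Schwarz inequality remove all the $\psi_j$. Each $\rho u_j$ is uniform on $\F_2^M$, which gives (\ref{gvn}).

Regard one coordinate of $x+\sum\nu_jh_j$ as an integer $0$ or $1$. Its alternating sum over $\nu$ is $0$ unless this coordinate is $1$ in every $h_j$. In that case it is $\pm2^{k-1}$, with both signs equally likely. In particular, multiplication by $e^{2\pi ia\,\wt(x)/2^{k-1}}$, with $a\in\mathbb Z$, does not change $\|\phi\|$.

Put $m_0=2^{k-1}b$ and $g'=bM/2+\sum_jg_j$, and let $\mathcal E$ be the event $g\equiv w\pmod{m_0}$. Write $1_{\mathcal E}$ as the average of $e^{2\pi ia(g-w)/m_0}$ over $a$ modulo $m_0$. Then (\ref{gvn}) gives, for all $\phi$ and all real $\theta$,
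\begin{equation}\label{gvn2}
\big|\E\,1_{\mathcal E}\,\phi(\rho u+\sigma)\,e^{i\theta(g'-w)}\big|\le\|\phi\|.
\end{equation}

Let $\phi_t(x)=\exp\big(itb(\wt(x)-M/2)/\sqrt M\big)$. Fourier inversion on $m_0\mathbb Z$ gives
$$\sqrt M\,\Pr(g=w)=\frac{m_0}{2\pi}\int_{|t|\le\pi\sqrt M/m_0}\E\,1_{\mathcal E}\,\phi_t(\rho u+\sigma)\,e^{it(g'-w)/\sqrt M}\,dt.$$
By the computation of alternating sums,
$$\|\phi_t\|^{2^k}=\Big(1-2^{-k}\big(1-\cos(m_0t/\sqrt M)\big)\Big)^M.$$
So by (\ref{gvn2}), the integrand is at most $e^{-t^2/20}$ in absolute value on the range of integration.

Now fix $t$. The $2^k$ bits in one coordinate of the vectors $x+\sum\nu_jh_j$ are uniform and pairwise independent, and different coordinates are independent. By the central limit theorem, the $2^k$ normalized weights tend jointly to independent Gaussians. Therefore $\|\phi_t-e^{-b^2t^2/8}\|\to0$ as $M\to\infty$. By (\ref{gvn2}) and dominated convergence, we may replace $\phi_t$ by $e^{-b^2t^2/8}$ and integrate over $\mathbb R$, with an error that tends to $0$ uniformly in all the other data. This yields
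$$\sqrt M\,\Pr(g=w)=\frac{m_0}{b}\sqrt{\frac2\pi}\ \E\Big[1_{\mathcal E}\exp\Big(-\frac{2(g'-w)^2}{b^2M}\Big)\Big]+o(1).$$

By Chebyshev's inequality, $|g-g'|\le2\sqrt{M/c}$ outside a fraction $c/4$ of $U$. Since $m_0\mid2^k$, the hypothesis shows that the last expectation is bounded below by a positive constant. Hence $\Pr(g=w)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Take $\delta$ and $k$ from Lemma \ref{normal}, and put $m=2^k$. The hypothesis on $w$ forces $\kappa\ge2\eps N$. Choose an information set $I$ and a subset $B\subseteq I$ of size $\lceil\eps N\rceil$.

Let $x$ be a random codeword whose bits on $I$ are independent. They are uniform on $B$, and on $I\setminus B$ they equal $1$ with probability
$$\beta=\frac12+\frac{w-N/2}{\kappa-|B|}\in\Big[\frac\eps3,1-\frac\eps3\Big].$$

\emph{Step 1: the weight of $x$.}
Let $d$ be the dual distance, and let $R\not\subseteq I$ be a set of at most $d/2$ coordinates. Then $\sum_{i\in R}x_i$ is a sum of at least $d/2$ information bits, so
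\begin{equation}\label{bias}
\big|\E(-1)^{\sum_{i\in R}x_i}\big|\le(1-2\eps/3)^{d/2}=o(N^{-2}).
\end{equation}
The cases $|R|\le2$ give $\E\,\wt(x)=w+o(1)$ and $\E(\wt(x)-w)^2\le N$.

By Lucas' theorem, the $j$-th binary digit of $\wt(x)$ is the elementary symmetric polynomial of degree $2^j$ in the $x_i$. So the indicator of $\wt(x)\equiv w\pmod m$ is a polynomial of degree less than $m$ in the information bits, and it is nonzero by hypothesis. Choose a monomial of maximal degree in its multilinear form, and condition on all the variables outside that monomial. The polynomial remains nonzero, so it equals $1$ with probability at least $c_0=(\eps/3)^m$. Hence the event
$$\mathcal F:\qquad\wt(x)\equiv w\pmod m\quad\text{and}\quad|\wt(x)-w|\le\sqrt{2N/c_0}$$
has probability at least $c_0/2$.

\emph{Step 2: classes of coordinates.}
Identify $\F_2^B$ with the subcode of $C$ that vanishes on $I\setminus B$. Apply Lemma \ref{normal} to its $N$ coordinate forms. For $z\in Z$, let $X_z$ be the set of $i\in X$ for which $v_i$ restricts to $u\mapsto u_z$ on $U$.

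By (b), the sets $X_z$ are disjoint and avoid $I\setminus B$. Also by (b), the coordinate $z$ lies in no $J_j$, so $z\in X_z$. Thus the set $Z'$ of those $z$ with $|X_z|\le2/\delta$ has size at least $\delta N/2$. Put
$$b_z(x)=\sum_{i\in X_z}(-1)^{x_i}.$$
By (\ref{bias}), for distinct $z,z'\in Z'$ the distribution of $x$ on $X_z\cup X_{z'}$ is within $o(1)$ of uniform. So each event $|b_z|\in\{1,2\}$ has probability at least $2^{-2/\delta}-o(1)$, and these events have pairwise covariances $o(1)$.

Let $b(x)\in\{1,2\}$ be the more frequent of these two values of $|b_z(x)|$ on $Z'$, with ties resolved in favour of $1$. Put $Z(x)=\{z\in Z':|b_z(x)|=b(x)\}$. By Chebyshev's inequality, with probability $1-o(1)$ we have
$$|Z(x)|\ge\delta'N,\qquad\text{where }\delta'=\delta2^{-2/\delta}/8.$$

\emph{Step 3: passing to a coset.}
Adding a word of $U$ to $x$ can change only the signs of the $b_z(x)$. So it preserves $b(x)$ and $Z(x)$. Let $U(x)$ be the set of $u\in U$ that vanish on $Z\setminus Z(x)$. The cosets $x+U(x)$ partition $C$, and our distribution is uniform on each of them. Hence there is a coset $x+U(x)$ with $|Z(x)|\ge\delta'N$ on which $\mathcal F$ has density at least $c_0/4$.

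For $u\in U(x)$ and $z\in Z(x)$, the weight of $x+u$ on $X_z$ is $\frac12\big(|X_z|-(-1)^{u_z}b_z(x)\big)$. The other coordinates in $X$ do not depend on $u$. The weight on $J_j$ is constant on the cosets of $U_j\cap U(x)$, and this space projects onto $\F_2^{Z(x)}$. So $u\mapsto\wt(x+u)$ has the form required in Lemma \ref{local}, with $M=|Z(x)|$ and $b=b(x)$. It therefore takes the value $w$.
\end{proof}

\section{Binary Codes of Evaluation Sets}

From now on $q\equiv1\pmod8$. Let $W\subseteq\F_q$ be homogeneous. We call a linear code $C\subseteq\F_2^W$ a \emph{deletion code} if the support $T$ of every word satisfies $\eta(f_T(a))=1$ for all $a\in W\setminus T$. Then $W\setminus T$ is homogeneous, because
$$L_{W\setminus T}(a)=L_W(a)/f_T(a).$$
So a word of weight $w$ gives a homogeneous subset of $W$ of size $|W|-w$.

The classical example is the quadratic residue code on $W=\F_q$; compare the even-even partitions of Paley graphs in \cite{LZ}. We construct analogues on smaller sets $W$, all from one identity.

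Let $G$ be a finite abelian group. Call $s:G\to\F_2$ a \emph{symbol} if $s(-P)=s(P)$ for all $P$ and
\begin{equation}\label{dup}
\sum_{T\in G[2]}s(P+T)=s(2P)\qquad\text{for all }P\in G.
\end{equation}
On $\F_2^G$, let $A$ be convolution with $s$ and let $D$ be multiplication by the indicator function of $2G$. Put $\Pi=A+D$.

\begin{lemma}\label{group}
Let $s$ be a symbol on $G$.

(i) If $y$ is supported on $2G$, then $\Pi Ay=0$.

(ii) If $[G:2G]=2$, then $\Pi^2=\Pi$.

(iii) If $[G:2G]=4$, then $\dim\ker\Pi\ge|G|/4$.
\end{lemma}

\begin{proof}
Let $F$ be convolution with the restriction of $s$ to $2G$. In characteristic $2$ we have $(s*s)(Q)=\sum_{2P=Q}s(P)$, so (\ref{dup}) says that $A^2=F$.

For $y$ as in (i) we have $DAy=Fy=A^2y$, which proves (i). In case (ii) we have $AD+DA=A+F$. Hence $\Pi^2=F+(A+F)+D=\Pi$.

For (iii), write $\F_2^G=V_0\oplus V_1$, where $F$ is nilpotent on $V_0$ and invertible on $V_1$. The operator $F$ commutes with $D$ and with translations. So each $V_j$ is the direct sum of four subspaces of equal dimension $M_j$, supported on the four cosets of $2G$, and $M_0+M_1=|G|/4$. By (i), $ADV_1$ is an $M_1$-dimensional subspace of $V_1\cap\ker\Pi$.

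It remains to find $M_0$ dimensions in $V_0$. Put $K=A+F$, and let $\theta$ be translation by an element outside $2G$. Extend scalars to the rational function field $\F_2(\lambda)$. The operator $K_\lambda=K+\lambda\theta$ is invertible, and it is convolution with a function supported outside $2G$. Its square is convolution with a function supported on $2G$. Hence $K_\lambda DV_0$ is an $M_0$-dimensional subspace of $(I+D)V_0$ annihilated by $(I+D)K_\lambda$.

Setting $\lambda=0$ cannot increase the rank. So the kernel of $(I+D)K$ on $(I+D)V_0$ has dimension at least $M_0$ over $\F_2$. For $u$ in this kernel we have $Du=DFu=0$, and therefore
$$\Pi(I+A)u=Au+Fu+DAu=(I+D)Ku=0.$$
Finally, $I+A$ is invertible on $V_0$, since $A$ is nilpotent there.
\end{proof}

The next lemma provides symbols. Using $x$-coordinates of subgroups of elliptic curves in place of subgroups of $\F_q^*$ is an idea familiar from \cite{BCKL}.

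\begin{lemma}\label{symbols}
In each of the following two cases, $G$ carries a symbol $s$, and $\xi$ maps $G\setminus G[2]$ to the nonzero squares with fibres $\{P,-P\}$. Moreover,
\begin{equation}\label{add}
\ell(\xi(P)-\xi(Q))=s(P+Q)+s(P-Q)\qquad(P,Q\in G\setminus G[2],\ P\ne\pm Q).
\end{equation}

(i) $G\subseteq\F_q^*$ is a group of squares of even order, and $\xi(h)=(1+h)^2/h$. Here $s(h)=\ell(1-h)$ for $h\ne1$, and $s(1)=0$.

(ii) $E:y^2=f(x)=x(x-e)(x-e')$ is an elliptic curve with $E[4]\subseteq E(\F_q)$. The group $G$ satisfies $E[2]\subseteq G\subseteq2E(\F_q)$, and $\xi=x$.
\end{lemma}

\begin{proof}
(i) The function $s$ is even because $-h$ is a square. For $h\ne\pm1$, (\ref{dup}) follows from $(1-h)(1+h)=1-h^2$. For $h=\pm1$ it says that $\ell(2)=0$. Equation (\ref{add}) follows from
$$\xi(a)-\xi(b)=a(1-b/a)\big(1-1/(ab)\big).$$

(ii) If $P\in2E(\F_q)$ is nonzero and $e_i$ is a root of $f$, then $x(P)-e_i$ is a square. This is the usual $2$-descent \cite[Chapter X]{Sil}. So $\xi$ takes square values. Since $E[2]\subseteq2E(\F_q)$, each $f'(e_i)$ is also a square. For $T_i=(e_i,0)$ we have
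$$y(P+T_i)=-f'(e_i)\,y(P)/(x(P)-e_i)^2.$$
Hence $s_0(2P)=\ell(y(P))$, for $P\in E(\F_q)\setminus E[2]$, defines an even function on the nonzero points of $2E(\F_q)$. Put $s_0(O)=0$.

Given $P$ and $Q$ as in (\ref{add}), write $P=2P_1$ and $Q=2Q_1$ with rational $P_1,Q_1$. Put $P'=P_1+Q_1$ and $Q'=P_1-Q_1$. The addition formula gives
$$x(P)-x(Q)=x(P'+Q')-x(P'-Q')=-\frac{4y(P')y(Q')}{(x(P')-x(Q'))^2}.$$
As $2P'=P+Q$ and $2Q'=P-Q$, this is (\ref{add}) for $s_0$.

Next choose $R_1,R_2,R_3$ with $2R_i=T_i$ and $R_1+R_2+R_3=O$, and put $R_0=O$. Consider
$$\Phi(P)=y(2P)\prod_{i=0}^3y(P+R_i).$$
Since $\mathrm{div}(y)=\sum_{T\in E[2]}(T)-4(O)$, the divisor of $\Phi$ is twice
$$\sum_{R\in E[4]}(R)-2\sum_{T\in E[2]}(T)-2\sum_{i=0}^3(-R_i).$$
This divisor is rational, has degree $0$ and has sum $O$. So $\Phi=c\Psi^2$ with $c\in\F_q^*$ and $\Psi\in\F_q(E)$.

In the local parameter $-x/y$ at $O$, the leading coefficient of $\Phi$ is $y(R_1)y(R_2)y(R_3)/8$. As $\ell(2)=0$, we obtain $\ell(c)=\gamma$, where $\gamma=s_0(T_1)+s_0(T_2)+s_0(T_3)$. Evaluating $\Phi$ at a rational half of $Q\in G\setminus E[2]$ now gives
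$$s_0(2Q)+\sum_{T\in E[2]}s_0(Q+T)=\gamma.$$
For $Q\in E[2]$, the same equation holds by the definition of $\gamma$. Thus $s=s_0+\gamma$ satisfies both (\ref{dup}) and (\ref{add}).
\end{proof}

To apply Theorem \ref{weights}, we also need the residues of the weights.

\begin{lemma}\label{residues}
Let $\Pi$ be a symmetric idempotent matrix over $\F_2$ indexed by a set $W$. Let $\tau$ be an involution of $W$ without fixed points such that $\tau\Pi\tau=I+\Pi$. Then $\dim\ker\Pi=|W|/2$. If $m$ is even and $|W|$ is large in terms of $m$, then the weights of $\ker\Pi$ cover all residues modulo $m$.
\end{lemma}

\begin{proof}
The spaces $\ker\Pi$ and $\ker(I+\Pi)$ are complementary and are exchanged by $\tau$. This gives the dimension.

Let $y_i$ be the indicator function of the orbit $\{a_i,\tau a_i\}$. Put
$$c_i=\big((I+\Pi)(\mathbf1+y_i)\big)(a_i),\qquad e_{ij}=\Pi(a_i,a_j)+\Pi(a_i,\tau a_j)\quad(i\ne j).$$
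The off-diagonal entries of $\Pi$ are $\tau$-invariant, so $e_{ij}=e_{ji}$. By Ramsey's theorem there are $m$ orbits, numbered $1,\dots,m$, on which $c_i=c$ and $e_{ij}=e$ are constant.

For $0\le t<m$, put $y=\mathbf1+y_1+\dots+y_t$ and $x=(I+\Pi)y\in\ker\Pi$. Then $x+\tau x=y$. So $x$ is constant on each of the first $t$ orbits, with value $c+(t-1)e$, and it has weight $1$ on every other orbit. Therefore $\wt(x)=|W|/2\pm t$, where the sign depends only on the parity of $t$. These numbers cover all residues modulo $m$.
\end{proof}

We now collect the codes that we need.

\begin{lemma}\label{codes}
Let $m$ be a power of two with $m\ge2$, and let $q\equiv1\pmod8$ be large in terms of $m$. There are homogeneous sets $W$ and deletion codes $C\subseteq\F_2^W$ as follows.

(i) For each $j\in\{1,2,4,8\}$: $|W|=q/j+O(1)$ and $\dim C\ge|W|/2-1$, and the weights of $C$ cover all residues modulo $m$.

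(ii) For each $2\le j\le10$ and each even integer $n$: $|W|=q/(8j)+O(m)$, $|W|\equiv n\pmod m$ and $\dim C\ge|W|/4-4$.

All these codes have dual distance at least $c\sqrt q$, for an absolute constant $c>0$. Except for $j=1$ in (i), the set $W$ consists of nonzero squares.
\end{lemma}

\begin{proof}
We begin with two general constructions.

\emph{First construction.}
Let $G$ be as in Lemma \ref{symbols}(i), and put $W=G$ and $C=\ker\Pi$. Since $\ell(a-b)=s(a/b)$, the value $\ell(L_W(a))=\sum_{h\in G}s(h)$ is constant. If $x\in C$ has support $T$ and $a\in W\setminus T$, then $\ell(f_T(a))=(\Pi x)(a)=0$. So $C$ is a deletion code.

\emph{Second construction.}
In either case of Lemma \ref{symbols}, put $W=\xi(G\setminus G[2])$. Identify $\F_2^W$ with the even functions on $G$ that vanish on $G[2]$. This space is stable under $\Pi$, because $s(T-Q)=s(T+Q)$ for $T\in G[2]$. By (\ref{add}), the off-diagonal entries of $\Pi$ on it are $\ell(a-b)$. Let $C$ be the kernel of $\Pi$ on this space. By (\ref{add}) and (\ref{dup}),
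$$\ell(L_W(\xi(P)))=\sum_{Q\in G\setminus G[2],\ Q\ne\pm P}s(P-Q)=s(0)+\sum_{Q\in G}s(Q).$$
So $W$ is homogeneous, and $C$ is a deletion code as before.

\emph{Part (i) for $j=2,4,8$.}
If $2j\mid q-1$, use the first construction with $G$ of index $j$ in $\F_q^*$. Take $\tau(h)=g/h$, where $g\in G$ is not a square in $G$.

The only remaining case is $j=8$ with $q\equiv9\pmod{16}$. Here use the second construction with $G$ of index $4$, and let $\tau$ be induced by $h\mapsto-h$. It has no fixed point on $W$, because $-1$ is not a square in $G$.

In both cases $\tau$ commutes with $A$ and exchanges the two cosets of the subgroup of squares of $G$. So $\tau\Pi\tau=I+\Pi$, and Lemmas \ref{group}(ii) and \ref{residues} apply.

\emph{Part (i) for $j=1$.}
Take $W=\F_q$, for which $L_W(a)=-1$. Let $A_0$ have zero diagonal and off-diagonal entries $\ell(a-b)$, and put $C=\ker A_0$. This is a deletion code containing $\mathbf1$. The parameters of the Paley graph give $A_0^2=A_0$. Multiplication by a nonsquare conjugates $A_0$ to $A_0+I+J$, where $J$ is the all-one matrix. Hence $\dim C\ge(q-1)/2$.

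For the residues, let $\Pi$ be the matrix used for $j=2$, and let $x'\in\ker(I+\Pi)$. Define $x(0)=0$ and $x(a)=x'(a^2)$ for $a\ne0$. Then $(A_0x)(0)=0$, and for $a\ne0$,
$$(A_0x)(a)=(Ax')(a^2)+\ell(2a)x'(a^2)=\big((I+\Pi)x'\big)(a^2)=0.$$
So $x\in C$ and $\wt(x)=2\wt(x')$. The space $\ker(I+\Pi)$ has the same weights as $\ker\Pi$. Thus all even residues occur in $C$, and adding $\mathbf1$ gives the odd ones.

\emph{Part (ii).}
Choose $M=q/(16j)+O(m)$ with $M\equiv n/2+1\pmod m$ and $\gcd(q+1-16jM,q)=1$. This is possible. If the characteristic divides $j$, the last condition is automatic. Otherwise it holds for at least one of $M$ and $M+m$.

By Lemma \ref{ruck} there is a curve with $E(\F_q)\cong\mathbb Z/4\times\mathbb Z/(4jM)$, and it has a model as in Lemma \ref{symbols}(ii). The group $2E(\F_q)/E[2]$ has order $jM$. So there is a group $G$ of order $4M$ with $E[2]\subseteq G\subseteq2E(\F_q)$.

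Use the second construction. Then $|W|=2M-2\equiv n\pmod m$. By Lemma \ref{group}(iii), the kernel of $\Pi$ on $\F_2^G$ has dimension at least $M$. It is stable under $P\mapsto-P$, and an involution over $\F_2$ fixes a subspace of at least half the dimension. Vanishing on $G[2]$ imposes four more conditions. Hence $\dim C\ge M/2-4$.

\emph{Dual distance.}
Let $R\subseteq W$ be the support of a nonzero dual word, and write $\delta_Q$ for the indicator function of a point $Q$.

For $W=\F_q$, orthogonality to $(I+A_0)\delta_b\in C$ gives $\eta(f_R(b))=1$ for every $b\notin R$. Weil's bound then gives $q-|R|\le|R|\sqrt q$.

In the other cases let $Q\in2G\setminus G[2]$. By Lemma \ref{group}(i), $C$ contains $A\delta_Q$ in the first construction and $A(\delta_Q+\delta_{-Q})$ in the second. Let $\xi$ denote the identity map in the first construction. This word has the entry $\ell(a-\xi(Q))$ at each $a\ne\xi(Q)$. Hence $\eta(f_R(\xi(Q)))=1$ whenever $\xi(Q)\notin R$.

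The function $f_R\circ\xi$ has a simple zero, since $\xi$ is unramified outside the $2$-torsion. Lemma \ref{weil} therefore gives
$$|2G|-8-2|R|\le(2|R|+1)\sqrt q.$$
As $|2G|\ge q/200$, it follows that $|R|\ge c\sqrt q$.
\end{proof}

\section{MDS Euclidean Self-dual Codes}

\begin{theorem}\label{main}
Let $\eps>0$, and let $q\equiv1\pmod8$ be a sufficiently large prime power. For every even $n$ with $2\le n\le(\frac34-\eps)q$, there is a homogeneous set $S\subseteq\F_q$ of size $n$. Hence there is a $q$-ary $[n,\frac n2]$ MDS Euclidean self-dual GRS code. If $n\le(\frac38-\eps)q$, then $S$ can be chosen to consist of nonzero squares.
\end{theorem}

\begin{proof}
If $n\le(q-1)/200$, apply Lemma \ref{short} to the set of nonzero squares. So assume that $n/q\ge1/201$. Attach open intervals to the codes of Lemma \ref{codes} as follows.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
code & interval for $n/q$ & union\\ \hline
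(ii), $2\le j\le10$ & $(3/(64j),\ 5/(64j))$ & $(3/640,\ 5/128)$\\ \hline
(i), $j=8,4,2$ & $(1/(4j),\ 3/(4j))$ & $(1/32,\ 3/8)$\\ \hline
(i), $j=1$ & $(1/4,\ 3/4)$ & $(1/4,\ 3/4)$\\ \hline
\end{tabular}
\end{center}

The first two rows cover $[\frac1{201},\frac38-\eps]$, and the three rows together cover $[\frac1{201},\frac34-\eps]$. By compactness there is $\eps_1>0$, depending only on $\eps$, such that $n/q$ lies in one of the intervals at distance at least $2\eps_1$ from its ends. If $n\le(\frac38-\eps)q$, we take this interval from the first two rows.

Let $m$ be the modulus that Theorem \ref{weights} attaches to $\eps_1$. Take the corresponding pair $(W,C)$ from Lemma \ref{codes}, and put $N=|W|$ and $w=N-n$. For large $q$ we have
$$|w-N/2|=|n-N/2|\le\tfrac12\dim C-\eps_1N,$$
and the dual distance of $C$ exceeds $(\log N)^2$. Some word of $C$ has weight congruent to $w$ modulo $m$. In case (i) this is part of Lemma \ref{codes}, and in case (ii) the zero word will do.

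By Theorem \ref{weights}, $C$ has a word of weight $w$. The complement of its support in $W$ is a homogeneous set of size $n$, and Lemma \ref{crit} gives the code.
\end{proof}

The last assertion of Theorem \ref{main} allows us to leave the class of GRS codes. As in \cite{RL}, we append two columns to a GRS code. The MDS property comes from a subgroup argument like the one used for twisted Reed--Solomon codes \cite{BPR}.

\begin{theorem}\label{nongrs}
Let $\eps>0$, and let $q\equiv1\pmod8$ be a sufficiently large prime power. For every even $n$ with $8\le n\le(\frac38-\eps)q$, there is a non-GRS $q$-ary $[n,\frac n2]$ MDS Euclidean self-dual code.
\end{theorem}

\begin{proof}
Put $k=n/2$. By Theorem \ref{main} there is a homogeneous set $S$ of $2k-2$ nonzero squares. Choose $\lambda\in\F_q^*$ such that $\lambda L_S(a)$ is a square for all $a\in S$, and put $\Delta=\prod_{a\in S}a$.

By Weil's bound, there are $q/4+O(\sqrt q)$ nonsquares $t$ for which $\lambda(\Delta-t^2)$ is a nonzero square. Fix one of them, and put
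$$t'=\Delta/t,\qquad\alpha=\frac{\lambda}{\Delta-t^2},\qquad\alpha'=-\frac{\alpha t^2}{\Delta}.$$
Then $t'$ is a nonsquare different from $t$, both $\alpha$ and $\alpha'$ are nonzero squares, and
\begin{equation}\label{moments}
\alpha+\alpha'=\lambda/\Delta,\qquad\alpha t+\alpha't'=0,\qquad\alpha t^2+\alpha't'^2=-\lambda.
\end{equation}
Choose $v_a,v,v'\in\F_q^*$ with $v_a^2=\lambda/(aL_S(a))$, $v^2=\alpha$ and $v'^2=\alpha'$. For $f=f_0+\dots+f_{k-1}x^{k-1}$, define
$$c(f)=\big((v_af(a))_{a\in S},\ v(f_0+tf_{k-1}),\ v'(f_0+t'f_{k-1})\big).$$
These words form an $[n,k]$ code.

\emph{The code is self-dual.} By (\ref{moments}),
$$\langle c(f),c(g)\rangle=\lambda\Big(\sum_{a\in S}\frac{f(a)g(a)}{aL_S(a)}+\frac{f_0g_0}{\Delta}-f_{k-1}g_{k-1}\Big).$$
This is zero, by Lagrange interpolation of $fg$ on the $2k-1$ points of $S\cup\{0\}$.

\emph{The code is MDS.} Suppose that $f\ne0$ and that $c(f)$ has at least $k$ zeros. Since $f$ has at most $k-1$ roots, one of the last two coordinates vanishes. If both vanish, then $f_0=f_{k-1}=0$. In that case $f$ has at most $k-3$ roots in $S$, which is too few. If exactly one vanishes, then $f$ has $k-1$ roots in $S$, so $f_0/f_{k-1}$ is a square. But this quotient equals $-t$ or $-t'$, a contradiction.

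\emph{The code is non-GRS.} The columns of a generator matrix of a GRS or extended GRS code lie on a normal rational curve in $\mathbb P^{k-1}$. There is only one such curve through $k+2$ points in general position \cite[Theorem 1.18]{Har}. The columns indexed by $S$ are $2k-2\ge k+2$ points of the curve $(1:x:\dots:x^{k-1})$. The column $(1:0:\dots:0:t)$ is not on that curve.
\end{proof}

\begin{remark}
The proof of Theorem \ref{nongrs} and Lemma \ref{short} use only $q\equiv1\pmod4$. So for large $q\equiv5\pmod8$ they still give non-GRS MDS self-dual codes of every even length $8\le n\le q/200$.
\end{remark}

\section{MDS Euclidean Self-orthogonal Codes}

A self-orthogonal $[n,k]$ code must have $k\le n/2$. In our range there is no other restriction.

\begin{theorem}\label{orth}
Let $\eps>0$, and let $q\equiv1\pmod8$ be a sufficiently large prime power. For every $n\le(\frac34-\eps)q$ and every $1\le k\le n/2$, there is a $q$-ary $[n,k]$ MDS Euclidean self-orthogonal code.
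\end{theorem}

\begin{proof}
For even $n$, apply Lemma \ref{crit} with a constant $\lambda$ to the set given by Theorem \ref{main}.

For odd $n$, use Theorem \ref{main} with $\eps/2$ to obtain a homogeneous set $S\cup\{a_0\}$ of size $n+1$. Choose $\mu\in\F_q^*$ such that $\mu/L_{S\cup\{a_0\}}(a)$ is a square for all $a\in S$. The polynomial $\lambda(x)=\mu(x-a_0)$ has degree $1\le n-2k$, and
$$\frac{\lambda(a)}{L_S(a)}=\frac{\mu(a-a_0)^2}{L_{S\cup\{a_0\}}(a)}$$
is a nonzero square for every $a\in S$. Lemma \ref{crit} applies.
\end{proof}

\section{Conclusion}

For large $q\equiv1\pmod8$, prime or not, we have determined the parameters of all MDS Euclidean self-dual and self-orthogonal codes of length up to $(\frac34-\eps)q$. Non-GRS self-dual codes exist at all even lengths from $8$ to $(\frac38-\eps)q$.

The full existence problem remains open. Our lower bound on $q$ is very large, and lengths above $\frac34q$ lie beyond the range of Theorem \ref{weights} for codes of rate $\frac12$. The construction of deletion codes uses both $\eta(-1)=1$ and $\eta(2)=1$. It therefore does not cover the other residue classes of $q$ modulo $8$.

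\end{document}
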